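# A short proof that free groups are uniformly exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that free groups are uniformly exact. We give a self-contained elementary proof, consisting of a dimension count, an observation about common prefixes, and a telescoping sum. It gives an explicit modulus. In an independent section we give a short proof of Ozawa's technical theorem on Λ-trees without its three conditions on the action. It follows that all hyperbolic groups are uniformly exact, and that uniform exactness passes to amalgams and HNN extensions.

## 1. Introduction

An action of a group $\Gamma$ on a compact space $K$, or on $C(K)$, is *amenable* if for every finite $\Sigma\subset\Gamma$ and $\varepsilon>0$ there is a continuous map $\eta\colon K\to\operatorname{Prob}\Gamma$ with
$$\|\eta^{s\omega}-s\eta^\omega\|_1\le\varepsilon\qquad(s\in\Sigma,\ \omega\in K).$$
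Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. A group $G$ is *uniformly exact* [O] if its ultrapower $G^{\mathcal U}$ acts amenably on $(\ell_\infty G)^{\mathcal U}$.

### Previous results

The main theorem of Ozawa's paper [O, Theorem A] is that free groups are uniformly exact. It follows that limit groups are too. Ozawa deduces it from a theorem about actions on Λ-trees [O, Theorem 1]. His proof uses compactifications of real trees, amenable Borel equivalence relations, an induction on a rank that is bounded by valuation theory, and the structure theory of limit groups.

He also treats torsion-free hyperbolic groups with "tame geometry at infinity". He conjectures that all torsion-free hyperbolic groups and linear groups are uniformly exact, and leaves amalgams and HNN extensions open.

The proof in [O] is the only publicly available one that I know. Breuillard and Jacobé de Naurois [BJ, "Further remarks"] report an unpublished effective argument, which Ozawa obtained with ChatGPT in September 2026. It shows that $(4r)^6\delta^{-4}$ steps of the spectral radius formula give relative error at most $\delta$, for probability measures on a free group with $r$ atoms. I have not seen that argument, so I can compare only the bounds.

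### What is new

The main contribution is an elementary proof of Ozawa's theorem in the following quantitative form.

**Theorem 1.** *Let $F$ be a free group. Let $S\subset F$ satisfy $1\in S=S^{-1}$ and $|S|\le d$. For every $n\ge1$ there is a map $\eta\colon F\to\operatorname{Prob}(S^{2n})$ such that*
$$\|\eta^{sx}-s\eta^x\|_1\le \frac{44\,d\log(2n+1)}{n}\qquad(s\in S,\ x\in F).\tag{1}$$
*The same holds for fully residually free groups, in particular for limit groups. All these groups are uniformly exact.*

**Section 2 is the entire proof**, and it cites no results. In the normalization of [O], it gives the modulus $k(d)=O(d^3\log d)$.

The later sections are supplements. Section 3 improves the order of the bound $(4r)^6\delta^{-4}$ to $r\delta^{-2}\log^2(2r/\delta)$. Section 4 reproves and strengthens the Λ-tree theorem. Section 5 deduces the hyperbolic case of Ozawa's conjecture and settles amalgams and HNN extensions. Linear groups are not treated.

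### Credit for ideas

Reading word length from a valuation of matrix entries is classical, and is used to bound ranks in [G] and [O]. The averaging in Step 3 is a standard device; see [K], [O1] and [O2]. Exploiting the commutativity of the group of lengths, as we do in Section 4, goes back at least to [GLP] and also underlies [O]. The tree used for hyperbolic groups in Section 5 is the one suggested in [O].

## 2. Proof of Theorem 1

Fix a basis of $F$. A *letter* is a basis element or the inverse of one. We identify elements of $F$ with reduced words, and write $|w|$ for the length of $w$. The set $S$ need not be related to the basis.

### Step 1. An $S$-ball contains few different lengths

**Lemma 2.** *For $g\in F$ and $m\ge1$, the words in $gS^m$ have at most $4(m+1)^{4d}$ different lengths.*

*Proof.* Only finitely many letters occur in $g$ and $S$, so we may assume that $F$ has finite rank. Choose distinct lines $L_a$ through the origin of $\mathbb Q^2$, one for each letter $a$. Let $p_a$ be the projection with image $L_a$ and kernel $L_{a^{-1}}$, and put
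$$\rho(a)=t\,p_a+t^{-1}p_{a^{-1}}\in M_2(\mathbb Q[t,t^{-1}]).$$
Then $\rho(a)\rho(a^{-1})=p_a+p_{a^{-1}}=I$, so $\rho$ extends to a representation of $F$.

For a reduced word $w=a_1\cdots a_k$ we have
$$\rho(w)=t^k\,p_{a_1}\cdots p_{a_k}+\text{lower powers of }t.$$
The leading coefficient is nonzero, because $a_{i+1}\neq a_i^{-1}$ implies that $p_{a_i}$ maps $L_{a_{i+1}}$ onto $L_{a_i}$. Thus $\deg\rho(w)=|w|$. In particular, words of pairwise different lengths have $\mathbb Q$-linearly independent images.

For $w\in S^m$, each entry of $\rho(w)$ is a sum of products of $m$ entries of the matrices $\rho(s)$, $s\in S$. There are at most $4d$ such entries and they commute, so there are at most $(m+1)^{4d}$ such products. Hence the $\mathbb Q$-span of $\rho(S^m)$ has dimension at most $4(m+1)^{4d}$. So does the span of $\rho(gS^m)=\rho(g)\rho(S^m)$. ∎

### Step 2. A short move collapses every ball to few points

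Put $M=(2n+1)^{11d}$.

**Lemma 3.** *There is a map $\pi\colon F\to F$ such that $\pi(x)\in xS^n$ for all $x$, and $|\pi(gS^n)|\le M$ for all $g$.*

*Proof.* Given $x$, let $v$ be the longest common prefix of all the words in $xS^n$. There is a pair $y,ys\in xS^n$, with $s\in S$, whose longest common prefix is exactly $v$. (We allow $s=1$.) Otherwise the two words in every such pair would continue after $v$ with the same letter. These pairs connect $xS^n$, so all its words would continue with the same letter, contrary to the choice of $v$. Choose such a pair and set $\pi(x)=y$.

Now fix $g$, let $x\in gS^n$, and let $v,y,s$ be the data chosen for $x$. Write $y=vp$ and $ys=vq$ without cancellation. Then $s=p^{-1}q$, also without cancellation. Since $g\in xS^n$, the word $v$ is a prefix of $g$. Therefore:

- $v$ is the prefix of $g$ of length $\frac12(|y|+|ys|-|s|)$;
- $p^{-1}$ is the prefix of $s$ of length $|y|-|v|$.

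So, for fixed $g$, the triple $(s,|y|,|ys|)$ determines $\pi(x)=vp$. Both $y$ and $ys$ lie in $gS^{2n}$. By Lemma 2, the number of triples is at most $16d\,(2n+1)^{8d}$. This is at most $M$, because $16d\le 27^d$. ∎

### Step 3. Averaging

Write $u(A)$ for the uniform probability measure on a nonempty finite set $A$. If $A\subset B$, then
$$\|u(A)-u(B)\|_1=2\Big(1-\frac{|A|}{|B|}\Big)\le2\log\frac{|B|}{|A|}.$$
Define
$$A_k(g)=\pi(gS^k),\qquad \mu_g=\frac1n\sum_{k=0}^{n-1}u(A_k(g))\in\operatorname{Prob}(gS^{2n}).$$
Let $h\in gS$. The union $A_k(g)\cup A_k(h)$ is contained in both $A_{k+1}(g)$ and $A_{k+1}(h)$. Comparing $A_k(g)$ and $A_k(h)$ with this union gives
$$\|u(A_k(g))-u(A_k(h))\|_1\le2\log\frac{|A_{k+1}(g)|}{|A_k(g)|}+2\log\frac{|A_{k+1}(h)|}{|A_k(h)|}.$$
The sum over $k$ telescopes, so $\|\mu_g-\mu_h\|_1\le\frac4n\log M$ by Lemma 3.

Put $\eta^x=x\mu_{x^{-1}}\in\operatorname{Prob}(S^{2n})$. Then
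$$\|\eta^{sx}-s\eta^x\|_1=\|\mu_{x^{-1}s^{-1}}-\mu_{x^{-1}}\|_1\le\tfrac4n\log M,$$
which is (1).

### The remaining assertions

*Fully residually free groups.* Let $S$ lie in such a group $G$. By definition there is a homomorphism $\varphi\colon G\to F$ to a free group that is injective on $S^{2n+1}$. Take $\eta$ for $\varphi(S)$, and assign to $x\in G$ the pullback of $\eta^{\varphi(x)}$ to $S^{2n}$. Both measures in (1) are supported in $S^{2n+1}$, so (1) is preserved.

*Uniform exactness.* Let $\Sigma\subset G^{\mathcal U}$ be finite and let $\varepsilon>0$. Choose representatives $s=[s_i]_i$ for $s\in\Sigma$. Put $S_i=\{1\}\cup\{s_i^{\pm1}:s\in\Sigma\}$ and $d=2|\Sigma|+1$. Fix $n$ so that the bound in (1) is at most $\varepsilon$, and let $\eta_i$ be the map obtained for $S_i$. For $g=[g_i]_i\in G^{\mathcal U}$ put
$$f^g=[\,x\mapsto\eta_i^x(g_i)\,]_i\in(\ell_\infty G)^{\mathcal U}.$$
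This vanishes unless $g$ lies in the ultraproduct of the sets $S_i^{2n}$, which has at most $d^{2n}$ elements. Sums with boundedly many terms pass to the ultrapower, so
$$f^g\ge0,\qquad\sum_gf^g=1,\qquad\sum_g|s^{-1}f^{sg}-f^g|\le\varepsilon\quad(s\in\Sigma).$$
Thus $\omega\mapsto(f^g(\omega))_g$ is the required continuous map from the spectrum of $(\ell_\infty G)^{\mathcal U}$ to $\operatorname{Prob}(G^{\mathcal U})$. Theorem 1 is proved. ∎

## 3. The spectral radius formula

Let $\lambda$ denote the left regular representation.

**Corollary 4.** *There is an absolute constant $C$ with the following property. Let $F$ be free, let $f\in\mathbb CF$ be supported on at most $r\geq 1$ points, and put $\tau_N=(f^**f)^{*N}(1)$. For $0<\delta<1$,*
$$\tau_N^{1/2N}\ge(1-\delta)\|\lambda(f)\|\qquad\text{whenever }N\ge Cr\delta^{-2}\log^2(2r/\delta).$$

*Proof.* Let $S=\{1\}\cup(\operatorname{supp}f)^{\pm1}$ and $d=2r+1$. Let $T$ be right convolution by $f^**f$ on $\ell_2F$. This is a positive operator of norm $\|\lambda(f)\|^2$, and every diagonal entry of $T^N$ equals $\tau_N$.

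Take $\pi$ from Lemma 3 for an even $n\le N$, and put $U_y=\pi^{-1}(y)S^n\subset yS^{2n}$. A point $g$ lies in $U_y$ exactly when $y\in\pi(gS^n)$, so it lies in at most $M$ of these sets.

For a unit vector $\zeta$ supported in $U_y$, apply Jensen's inequality and bound the compression of $T^N$ to $\ell_2U_y$ by its trace:
$$\|T^{n/2}\zeta\|^2\le\langle T^N\zeta,\zeta\rangle^{n/N}\le(d^{2n}\tau_N)^{n/N}.$$
For any $\xi\in\ell_2F$, the functions $T^{n/2}\xi$ and $T^{n/2}(1_{U_y}\xi)$ agree on $\pi^{-1}(y)$. Hence
$$\|T^{n/2}\xi\|^2\le\sum_y\|T^{n/2}(1_{U_y}\xi)\|^2\le M(d^{2n}\tau_N)^{n/N}\|\xi\|^2.$$
Taking $2n$-th roots gives
$$\|\lambda(f)\|\le M^{1/2n}\,d^{\,n/N}\,\tau_N^{1/2N}.$$
Choose an even $n=O(d\delta^{-1}\log(d/\delta))$ with $\log M\le\delta n$. For $N\ge2n\delta^{-1}\log d$, the first two factors have product at most $e^\delta\le(1-\delta)^{-1}$. ∎

## 4. The Λ-tree theorem

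This section is independent of Sections 2 and 3.

Let $\Lambda$ be an ordered abelian group. A *Λ-tree* is a geodesic, $0$-hyperbolic Λ-metric space $(X,\mathrm d)$ whose Gromov products
$$\langle x,v\rangle_u=\tfrac12\big(\mathrm d(x,u)+\mathrm d(v,u)-\mathrm d(x,v)\big)$$
lie in $\Lambda$. We use only the following basic facts [C, Chapter 2]:

- Segments $[x,y]$ are unique, and $[x,y]\subset[x,w]\cup[w,y]$ for all $w$.
- Any three points have a unique *median*, which lies on all three segments between them.
- $\langle x,v\rangle_u=0$ if and only if $u\in[x,v]$.

For $u\ne v$, let $h_{u,v}(x)\in[0,1]$ be the real ratio of $\langle x,v\rangle_u$ to $\mathrm d(u,v)$. This is the supremum of the fractions $p/q$, $q>0$, with $p\,\mathrm d(u,v)\le q\langle x,v\rangle_u$. Note that $h_{u,v}+h_{v,u}=1$. Ozawa's *tree compactification* $\hat X$ is the spectrum of the unital C\*-subalgebra of $\ell_\infty X$ generated by these functions. The set $X$ is dense in $\hat X$.

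**Theorem 5.** *Let a group $\Gamma$ act isometrically on a Λ-tree $X$. Let $K$ be a compact $\Gamma$-space with a continuous equivariant map $K\to\hat X$. If the stabilizer of every point of $X$ acts amenably on $K$, then so does $\Gamma$.*

This contains [O, Theorem 1]. That theorem assumes in addition that $\Gamma$ has only countably many amenable subgroups, that rough arc stabilizers are amenable, and that the action has finite Λ-rank.

We use the criterion that is standard in the case of simplicial trees.

**Criterion** ([O1, Proposition 11]; see also [BO, Proposition 5.2.1]). *Let $\Gamma$ be countable, let $K$ be a compact $\Gamma$-space, and let $V$ be a countable $\Gamma$-set whose point stabilizers act amenably on $K$. Suppose that for every finite $\Sigma\subset\Gamma$ and every Radon probability measure $m$ on $K$, the integral*
$$\int_K\sum_{s\in\Sigma}\|\zeta^{s\omega}-s\zeta^\omega\|_1\,dm(\omega)$$
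*can be made arbitrarily small by a Borel map $\zeta\colon K\to\operatorname{Prob}V$. Then $\Gamma$ acts amenably on $K$.*

In [O1] the integrand is assumed to be uniformly small. The form above reduces to that one, as in the proof given there. Lusin's theorem for $m+\sum_s s_*m$ lets us take $\zeta$ continuous. The integrand is convex in $\zeta$, so Hahn–Banach then makes it uniformly small. The conclusion in [O1] is that $K\times K$ is amenable, and we restrict to the diagonal.

*Proof of Theorem 5.* Amenability of an action passes to subgroups and can be checked on finitely generated subgroups. So we may assume that $\Gamma$ is countable. Let $V\subset X$ be a nonempty countable invariant set closed under medians. We construct Borel maps $\zeta_{k,n}\colon\hat X\to\operatorname{Prob}V$ such that
$$\lim_k\limsup_n\|\zeta_{k,n}^{s\xi}-s\zeta_{k,n}^\xi\|_1=0\qquad(s\in\Gamma,\ \xi\in\hat X).\tag{2}$$
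Their compositions with $K\to\hat X$ then satisfy the Criterion, by Fatou's lemma and dominated convergence.

**Points of $V$.** For $z\in V$, let $Z_z\subset\hat X$ be the common zero set of the functions $h_{z,v}$, $v\in X\setminus\{z\}$. These closed sets are disjoint, because $h_{z,z'}+h_{z',z}=1$, and they satisfy $sZ_z=Z_{sz}$. Put $\zeta^\xi_{k,n}=\delta_z$ for $\xi\in Z_z$. It remains to treat the invariant Borel set $\Omega=\hat X\setminus\bigcup_{z\in V}Z_z$.

**Rays.** Let $\xi\in\Omega$ and $o,z\in V$. Some $h_{z,v}$ is positive on a neighbourhood of $\xi$. For $x\in X$ in this neighbourhood we have $z\notin[x,v]$, so $z\in[o,x]$ if and only if $z\in[o,v]$. Thus the truth of "$z\in[o,x]$" is constant for $x\in X$ near $\xi$. Define
$$R_o=R_o(\xi)=\{z\in V: z\in[o,x]\text{ for all }x\in X\text{ near }\xi\}.$$
The condition $z\in R_o(\xi)$ is locally constant on $\Omega$, and $R_{so}(s\xi)=sR_o(\xi)$. Any finitely many such conditions can be tested on a single $x\in X$ near $\xi$. So the sets $R_o$ inherit three properties of the segments $[o,x]$:

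- **(a)** $o\in R_o$, and $\mathrm d(o,\cdot)$ is injective on $R_o$.
- **(b)** If $w\in R_o$, then $R_w=\{z\in R_o:\mathrm d(o,z)\ge\mathrm d(o,w)\}$, and $\mathrm d(o,z)=\mathrm d(o,w)+\mathrm d(w,z)$ for $z\in R_w$.
- **(c)** The median of $o_1,o_2,o_3$ lies in at least two of the sets $R_{o_i}$.

Write $o\sim_\xi o'$ if $R_o\cap R_{o'}\ne\emptyset$. By (a) and (b), this is an equivalence relation on $V$. By (c), it has at most two classes.

**Averaging along a ray.** The distances between points of $V$ generate a countable abelian group $\Lambda_0$. Choose a Følner sequence $(\Phi_k)$ in $\Lambda_0$, and finite sets $D_1\subset D_2\subset\cdots$ with union $\Lambda_0$.

For $\alpha\in\Lambda_0$, let $z_n(o,\alpha)$ be the point farthest from $o$ among the finitely many $z\in R_o$ with $\alpha+\mathrm d(o,z)\in D_n$. If there is no such point, let it be $o$. Put
$$\nu_{k,n}(o,\xi)=\frac1{|\Phi_k|}\sum_{\alpha\in\Phi_k}\delta_{z_n(o,\alpha)}.$$
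This is Borel in $\xi$, and $\nu_{k,n}(so,s\xi)=s\nu_{k,n}(o,\xi)$.

Suppose that $w\in R_o\cap R_{o'}$, and put $\beta=\mathrm d(o,w)-\mathrm d(o',w)$. Once $D_n$ contains $\alpha+\mathrm d(o,w)$, property (b) gives
$$z_n(o,\alpha)=z_n\big(w,\alpha+\mathrm d(o,w)\big)=z_n(o',\alpha+\beta).$$
Therefore, whenever $o\sim_\xi o'$,
$$\limsup_n\|\nu_{k,n}(o,\xi)-\nu_{k,n}(o',\xi)\|_1\le\frac{|\Phi_k\triangle(\Phi_k+\beta)|}{|\Phi_k|}\xrightarrow[k\to\infty]{}0.\tag{3}$$

**Conclusion.** Enumerate $V$, and let $O(\xi)$ consist of the first element of each $\sim_\xi$-class. This set has one or two elements and is a Borel function of $\xi$. Let $\zeta_{k,n}^\xi$ be the average of $\nu_{k,n}(o,\xi)$ over $o\in O(\xi)$.

Then $\zeta_{k,n}^{s\xi}$ and $s\zeta_{k,n}^\xi$ are the averages of $\nu_{k,n}(\cdot,s\xi)$ over $O(s\xi)$ and $sO(\xi)$, respectively. Both sets are systems of representatives for $\sim_{s\xi}$, so (3) gives (2). ∎

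## 5. Hyperbolic groups and amalgams

**Corollary 6.**

1. *Every word-hyperbolic group is uniformly exact.*
2. *Suppose that $G$ acts on a simplicial tree with finitely many orbits of vertices and uniformly exact vertex stabilizers. Then $G$ is uniformly exact. In particular, uniform exactness is preserved by amalgamated free products and HNN extensions over arbitrary subgroups.*

*Proof.* Let $G$ be the group in question. Regard $A=(\ell_\infty G)^{\mathcal U}$ as a subalgebra of $\ell_\infty(G^{\mathcal U})$ by the formula $[f_i]([x_i])=\lim_{\mathcal U}f_i(x_i)$. We apply Theorem 5 with $\Gamma=G^{\mathcal U}$ and $K$ the spectrum of $A$. To obtain an equivariant map $K\to\hat X$, it suffices that the functions $h_{u,v}$ pull back to elements of $A$ along an orbit map $G^{\mathcal U}\to X$.

(1) Let $X=G^{\mathcal U}/G$ and $\Lambda=\mathbb Z^{\mathcal U}/\mathbb Z$. The group $\Lambda$ is ordered, since $\mathbb Z$ is convex in $\mathbb Z^{\mathcal U}$. Balls in $G$ are finite, so a word metric on $G$ induces an invariant Λ-metric on $X$. Ultraproducts of geodesics give geodesics in $X$. The hyperbolicity constant becomes $0$ in $\Lambda$, and $\Lambda$ is $2$-divisible. So $X$ is a Λ-tree.

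If $u=[u_i]G$ and $v=[v_i]G$ are distinct, then $\mathrm d(u_i,v_i)\to\infty$ along $\mathcal U$. Hence
$$h_{u,v}([x_i]G)=\lim_{\mathcal U}\frac{\langle x_i,v_i\rangle_{u_i}}{\mathrm d(u_i,v_i)},$$
and this function of $[x_i]$ belongs to $A$.

The point stabilizers are the conjugates of $G$ in $G^{\mathcal U}$. Hyperbolic groups are exact [A], which means that $G$ acts amenably on $\ell_\infty G$. The diagonal embedding $\ell_\infty G\to A$ is unital and $G$-equivariant. So $G$ acts amenably on $K$, and hence so do its conjugates.

(2) Let $T$ be the vertex set of the tree, and fix $o\in T$. Then $X=T^{\mathcal U}$ is a $\mathbb Z^{\mathcal U}$-tree. We have $h_{u,v}([x_io])=\lim_{\mathcal U}h_{u_i,v_i}(x_io)$, and this function of $[x_i]$ belongs to $A$.

There are finitely many vertex orbits, so each point stabilizer is conjugate to $H^{\mathcal U}$ for some vertex stabilizer $H$. A choice of coset representatives gives a left-$H$-equivariant map $G\to H$. It induces a unital $H^{\mathcal U}$-equivariant embedding $(\ell_\infty H)^{\mathcal U}\to A$. Since $H$ is uniformly exact, $H^{\mathcal U}$ acts amenably on $K$. ∎

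## References

[A] S. Adams, *Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups*, Topology 33 (1994), 765–783.

[BJ] E. Breuillard and F. Jacobé de Naurois, *The one percent property for free groups*, arXiv:2610.18106.

[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Graduate Studies in Mathematics 88, AMS, 2008.

[C] I. Chiswell, *Introduction to Λ-trees*, World Scientific, 2001.

[G] V. Guirardel, *Limit groups and groups acting freely on $\mathbb R^n$-trees*, Geom. Topol. 8 (2004).

[GLP] D. Gaboriau, G. Levitt and F. Paulin, *Pseudogroups of isometries of $\mathbb R$ and Rips' theorem on free actions on $\mathbb R$-trees*, Israel J. Math. 87 (1994).

[K] V. A. Kaimanovich, *Boundary amenability of hyperbolic spaces*, in Discrete Geometric Analysis, Contemp. Math. 347, AMS, 2004.

[O] N. Ozawa, *Uniform amenability at infinity*, arXiv:2604.22412.

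[O1] N. Ozawa, *Boundary amenability of relatively hyperbolic groups*, Topology Appl. 153 (2006), 2624–2630; arXiv:math/0501555.

[O2] N. Ozawa, *Metric spaces with subexponential asymptotic dimension growth*, arXiv:1108.3165.
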